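# A short proof that free product states are faithful

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema's theorem that a reduced free product of faithful states is faithful is deduced from one formula for a single generator. No conditional expectation is constructed and no product of generators is computed.

&nbsp;

Let $(A_\iota)_{\iota\in I}$ be unital C\*-algebras carrying states $\phi_\iota$ with faithful GNS representations. Voiculescu's reduced free product [5], [7],

$$(A,\phi)=\mathop{\ast}_{\iota\in I}\,(A_\iota,\phi_\iota),$$

is characterized as follows: $A$ is generated by unital copies of the $A_\iota$, and $\phi$ is a state with faithful GNS representation that extends every $\phi_\iota$ and makes these copies free. Dykema [2] showed that faithfulness passes from the $\phi_\iota$ to $\phi$. This note gives a simpler proof.

Dykema compresses $A$ to copies of the GNS space of $A_\iota$ inside the free product Hilbert space. To see that the compressions lie in $A_\iota$, he evaluates them on all reduced products $a_1\cdots a_m$, by an induction with several cases [2, Lemmas 1.2 and 1.3].

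The simplest earlier proof that I know is due to Ricard and appears in Ivanov's paper [3, Theorem 2.1], where amalgamation is also allowed. It uses the $\phi$-preserving conditional expectations $A\to A_\iota$ to show that $\{y\ge0:\phi(y)=0\}$ is stable under $y\mapsto a^*ya$ for $a\in A_\iota$. It then uses cyclicity of the vacuum vector. That deduction is very short, but it takes the expectations as given. Their usual construction [1, Lemma 1.1] is the first case of Dykema's lemmas: one compresses every reduced product, and uses that these products and $1$ span a dense subspace.

The proof below removes this step. Splitting off the *last* factor of each tensor gives an inclusion $A\subseteq B(\mathcal K_\iota)\otimes A_\iota$. The right side is an algebra, so the inclusion need only be checked on a single generator, where it is read off from the definition. The theorem follows by looking at matrix entries. Reduced products, freeness, conditional expectations, positive elements and cyclicity play no part.

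The operators $V_w$ and the induction on tensor length used below are Dykema's. The splitting is the one Voiculescu uses to define the right action, and formula (4) is a form of his commutation relation between the left and right actions [5], [6, §1.5]. A Hilbert module version of the splitting is derived from the conditional expectation in [1, Explication 1.2]. The argument with matrix entries is the familiar one for tensor products of faithful states. What I have not seen elsewhere is the use of the inclusion to prove the theorem.

## §1. The main result.

**Theorem 1.1.** *Let $(A_\iota)_{\iota\in I}$ be any family of unital C\*-algebras with faithful states $\phi_\iota$, and let $(A,\phi)$ be its reduced free product. Then $\phi$ is faithful.*

We first recall the construction of $(A,\phi)$ from [5], which is all that we take from the literature. Regard $A_\iota$ as a C\*-algebra of operators on its GNS space $\mathcal H_\iota$, with GNS vector $\xi_\iota$. Faithfulness of $\phi_\iota$ says that

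$$b\in A_\iota,\quad b\xi_\iota=0\quad\Longrightarrow\quad b=0. \tag{1}$$

Put $\mathcal H_\iota^\circ=\mathcal H_\iota\ominus\mathbb C\xi_\iota$ and

$$\mathcal H=\mathbb C\xi\ \oplus\bigoplus_{\substack{n\ge1,\ \iota_1,\dots,\iota_n\in I\\ \iota_j\ne\iota_{j+1}}}\mathcal H_{\iota_1}^\circ\otimes\cdots\otimes\mathcal H_{\iota_n}^\circ. \tag{2}$$

Call a vector of $\mathcal H_\iota^\circ$ a *letter of type $\iota$*, and an elementary tensor in a summand of (2) a *word*. The unit vector $\xi$ is the empty word. We also write $\otimes$ for concatenation, in which each $\xi_\iota$ is read as the empty word.

Given $\kappa\in I$, every word has the form $\theta\otimes v$, where $\theta$ is $\xi_\kappa$ or a letter of type $\kappa$, and $v$ is a word that does not begin with a letter of type $\kappa$. The representation $\lambda_\kappa$ of $A_\kappa$ on $\mathcal H$ is defined by

$$\lambda_\kappa(a)(\theta\otimes v)=(a\theta)\otimes v. \tag{3}$$

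Then $A$ is the norm-closed unital algebra generated by all the $\lambda_\kappa(A_\kappa)$, and $\phi(x)=\langle x\xi,\xi\rangle$.

Now split words at the other end. Let $\mathcal K_\iota$ be the closed span of the words, including $\xi$, that do not end with a letter of type $\iota$. Concatenation carries $\mathcal K_\iota\otimes\xi_\iota$ unitarily onto $\mathcal K_\iota$, and $\mathcal K_\iota\otimes\mathcal H_\iota^\circ$ unitarily onto the sum of the remaining summands of (2). We thus identify

$$\mathcal H=\mathcal K_\iota\otimes\mathcal H_\iota .$$

Write $B(\mathcal K_\iota)\otimes A_\iota$ for the norm-closed span of the operators $T\otimes b$ with $T\in B(\mathcal K_\iota)$ and $b\in A_\iota$.

**Lemma 1.2.** *For every $\iota\in I$ we have $A\subseteq B(\mathcal K_\iota)\otimes A_\iota$.*

*Proof.* The right side is a closed unital algebra, so it suffices to treat one generator $\lambda_\kappa(a)$. Let $w\in\mathcal K_\iota$ be a word and let $\zeta\in\mathcal H_\iota$. If $\kappa=\iota$ and $w=\xi$, then (3) gives $\lambda_\kappa(a)(w\otimes\zeta)=w\otimes a\zeta$.

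Otherwise write $w=\theta\otimes v$ as in (3). Since $w$ does not end with a letter of type $\iota$, either $\kappa\ne\iota$ or $v$ is nonempty. So appending $\zeta$ to $v$ creates no first letter of type $\kappa$, and prefixing $a\theta$ to $v$ creates no last letter of type $\iota$. Hence $\lambda_\kappa(a)w\in\mathcal K_\iota$ and

$$\lambda_\kappa(a)(w\otimes\zeta)=(a\theta)\otimes v\otimes\zeta=(\lambda_\kappa(a)w)\otimes\zeta .$$

With $p$ the projection of $\mathcal K_\iota$ onto $\mathbb C\xi$, the two cases together say that

$$\lambda_\kappa(a)=T\otimes1+\delta_{\kappa\iota}\,p\otimes a,\qquad\text{where } T=\lambda_\kappa(a)(1_{\mathcal K_\iota}-\delta_{\kappa\iota}\,p)\in B(\mathcal K_\iota). \tag{4}$$

This operator lies in $B(\mathcal K_\iota)\otimes A_\iota$. ∎

*Proof of Theorem 1.1.* Let $x\in A$ satisfy $\phi(x^*x)=0$, that is, $x\xi=0$. We show by induction on length that $x$ annihilates every word, so that $x=0$.

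A nonempty word is $w\otimes\zeta$, where $\zeta$ is a letter of some type $\iota$ and $w\in\mathcal K_\iota$ is a shorter word. By induction, $xw=0$. For $u\in\mathcal K_\iota$ define $V_u:\mathcal H_\iota\to\mathcal H$ by $V_u\eta=u\otimes\eta$. Since $V_u^*(T\otimes b)V_w=\langle Tw,u\rangle\,b$ and $A_\iota$ is norm closed, Lemma 1.2 shows that the matrix entry $V_u^*xV_w$ belongs to $A_\iota$. Moreover,

$$V_u^*xV_w\,\xi_\iota=V_u^*xw=0,$$

so $V_u^*xV_w=0$ by (1). The ranges of the $V_u$ span a dense subspace of $\mathcal H$. Therefore $xV_w=0$, and in particular $x(w\otimes\zeta)=0$. ∎

## §2. An example.

The argument of §1 used only that each $A_\iota$ is a norm-closed unital algebra of operators and that $\xi_\iota$ is a unit vector satisfying (1), that is, a separating vector. Under these hypotheses alone it proves that $\xi$ is separating for $A$. The algebras need not be selfadjoint and the vectors need not be cyclic. In the following example the conclusion is well known. It illustrates that the argument still applies when the vacuum state on the generated C\*-algebra is not faithful.

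**Example 2.1.** Let $I=\{1,\dots,d\}$. For each $\iota$ take $\mathcal H_\iota=\ell^2(\{0,1,2,\dots\})$ with basis $(e_m)$, put $\xi_\iota=e_0$, and let $A_\iota$ be the norm-closed unital algebra generated by the shift $Se_m=e_{m+1}$. If $b\in A_\iota$ and $be_0=0$, then $be_m=S^mbe_0=0$ for all $m$. Thus (1) holds.

Label the word $e_{m_1}\otimes\cdots\otimes e_{m_n}$, with letters of types $\iota_1,\dots,\iota_n$, by the string $\iota_1^{m_1}\cdots\iota_n^{m_n}$. This identifies $\mathcal H$ with $\ell^2$ of the free monoid on $I$, and $\lambda_\iota(S)$ with the operator that prefixes $\iota$. So $A$ is Popescu's noncommutative disc algebra [4], and §1 shows that $\xi$ is separating for it. However, $\lambda_\iota(S)^*\xi=0$, so the vector state of $\xi$ is not faithful on $C^*(A)$.

## References

[1] E. F. Blanchard and K. J. Dykema, *Embeddings of reduced free products of operator algebras*, Pacific J. Math. **199** (2001), 1–19.

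[2] K. J. Dykema, *Faithfulness of free product states*, J. Funct. Anal. **154** (1998), 323–329.

[3] N. A. Ivanov, *On the structure of some reduced amalgamated free product C\*-algebras*, arXiv:0705.3919.

[4] G. Popescu, *Non-commutative disc algebras and their representations*, Proc. Amer. Math. Soc. **124** (1996), 2137–2148.

[5] D. Voiculescu, *Symmetries of some reduced free product C\*-algebras*, in Operator Algebras and their Connections with Topology and Ergodic Theory, Lecture Notes in Math. **1132**, Springer, 1985, 556–588.

[6] D. Voiculescu, *Free probability for pairs of faces I*, Comm. Math. Phys. **332** (2014), 955–980.

[7] D. Voiculescu, K. J. Dykema and A. Nica, *Free Random Variables*, CRM Monograph Series **1**, Amer. Math. Soc., 1992.
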